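# Linearization of finite plasticity with unbounded plastic strain, down to the Prandtl–Reuss limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-strain limit $\varepsilon\to0$ of quasistatic finite plasticity in $P^\top P$, in dimension $d\ge2$, with hardening coefficient $\delta_\varepsilon$ and plastic-gradient coefficient $\mu_\varepsilon\ge0$. No pointwise bound is imposed on the plastic strain. If $\delta_\varepsilon\to\delta>0$, the evolutions converge to linearized plasticity with hardening. If $\delta_\varepsilon,\mu_\varepsilon\to0$ and $\delta_\varepsilon/\varepsilon\to\infty$, they converge to Prandtl–Reuss perfect plasticity. The threshold $\delta_\varepsilon/\varepsilon\to\infty$ is sharp. The results also hold for the classical local model in $P$ with von Mises dissipation.

## 1. Known results and what is new

Dal Maso, Negri and Percivale [DNP] derived linear from finite elasticity. For plasticity, the best results I know are the following.

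* Mielke and Stefanelli [MS] derived linearized plasticity with kinematic hardening from the multiplicative model $\nabla y=FP$. Their hardening density is $+\infty$ outside a compact set $K$ and Lipschitz on $K$. They describe the resulting $L^\infty$ bound on $P$ as crucial.
* Grandi and Stefanelli [GS] treated the model in $C_{\rm p}=P^\top P$ with a gradient term. They proved existence under polyconvexity and power growth (Theorem 7.1). Their linearization result (Theorem 8.1) requires the hardening density to be $+\infty$ outside a compact set defined by a norm bound. The hardening and gradient coefficients are fixed, and the Dirichlet data are homogeneous. Scala and Stefanelli [SS] treated a different regularization, by the dislocation density, which is not considered here.
* Giacomini and Musesti [GM] obtained perfect plasticity from finite plasticity in dimension one. In higher dimensions, Bartels, Mielke and Roubíček [BMR] let the hardening vanish within the geometrically linear theory. Taking that limit after linearization does not tell how fast the hardening may vanish with $\varepsilon$.

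We improve [GS, Theorem 8.1] in three ways.

1. **The constraint on the plastic strain is removed** (Theorem 1, regime (H)). Away from the identity, the hardening density need only be measurable and coercive. The gradient term may be present, vanishing or absent, and the Dirichlet data may depend on time. Convergence is strong and uniform in time.
2. **Perfect plasticity is reached in every dimension $d\ge 2$** (Theorem 1, regime (P)), provided $\delta_\varepsilon/\varepsilon\to\infty$. In physical terms, the hardening modulus must be large compared with the yield stress.
3. **This threshold is sharp** (Theorem 2).

Theorem 3 transfers these results to the model of [MS] with von Mises dissipation.

The proof has three main ingredients. The error in the additive strain decomposition is $O(\varepsilon/\delta_\varepsilon)$ in $L^1$. Plastic variations are cut off in the *values* of the plastic strain, which replaces the projection onto $K$ used in [GS]. Finally, a Gronwall argument excludes concentration of plastic strain at the traction boundary.

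## 2. Setting and results

Let $\mathbb S$ be the symmetric $d\times d$ matrices, $\mathbb S_0$ the trace-free ones, and $\mathbb P=\exp\mathbb S_0$. We write $A_D$ for the deviator, $\odot$ for the symmetrized tensor product, and $Eu=\operatorname{sym}\nabla u$. The symbol $\|\cdot\|_1$ also denotes the total variation of a measure. The parameter $\varepsilon$ is small and runs through a null sequence. Constants $c,C>0$ do not depend on it.

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Let $H^1_\Gamma$ be the space of $H^1$ vector fields vanishing on $\Gamma$. We assume that the fields in $C_c^\infty(\mathbb R^d;\mathbb R^d)$ vanishing on $\Gamma$ are dense in $H^1_\Gamma$. This holds when $\Gamma$ has Lipschitz relative boundary.

### 2.1 The finite-strain model

**(A1)** The elastic density $W$ is $C^1$ on $GL^+(d)$ and $+\infty$ elsewhere. For $F\in GL^+(d)$ and $R\in SO(d)$,
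$$W(RF)=W(F)\ge c\operatorname{dist}^2(F,SO(d)),$$
$$|F^\top DW(F)|+|DW(F)F^\top|\le C(1+W(F)).$$
Moreover $W(I+A)=Q(A)+o(|A|^2)$, where $Q(A)=\frac12\mathbb CA:A$.

These are the assumptions of [MS, GS]; the second stress bound follows from the first [B, Prop. 2.3]. They imply that $Q(A)=Q(\operatorname{sym}A)$ and that $Q$ is positive definite on $\mathbb S$.

**(A2)** The hardening density $W_{\rm p}:\mathbb P\to[0,\infty]$ is Borel, and
$$W_{\rm p}(\exp A)=\tfrac12\mathbb HA:A+o(|A|^2)\qquad(A\in\mathbb S_0,\ A\to0).$$
For all $P$ and $F$,
$$W_{\rm p}(P)\ge c|P-I|^2,\qquad |FP|^2\le C\big(1+W(F)+W_{\rm p}(P)\big).$$

The last inequality is automatic if $W_{\rm p}=\infty$ outside a compact set. By Young's inequality it also holds if $W\ge c|F|^a-C$ and $W_{\rm p}\ge c|P|^b-C$ with $1/a+1/b\le1/2$. It therefore follows from the growth assumptions of the existence theorem in [GS].

**(A3)** The load is $\ell\in C^1([0,T];H^1(\Omega;\mathbb R^d)^*)$. The boundary displacement is $w\in C^2_c([0,T]\times\mathbb R^d;\mathbb R^d)$. If $w\not\equiv0$, we also assume $DW(I+A)=\mathbb CA+o(|A|)$.

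As in [FM], we impose the boundary condition by composition with the diffeomorphism $g=\mathrm{id}+\varepsilon w(t,\cdot)$. A *state* is a pair $q=(\psi,P)$ with $\psi\in\mathrm{id}+H^1_\Gamma$ and $P:\Omega\to\mathbb P$ measurable. Thus $P=C_{\rm p}^{1/2}$. At time $t$, put
$$y=g\circ\psi,\qquad F=\nabla y\,P^{-1}=RU\quad\text{(polar decomposition)},$$
$$u=\frac{y-\mathrm{id}}\varepsilon,\qquad e=\frac{U-I}\varepsilon,\qquad z=\frac{\log(P^\top P)}{2\varepsilon},\qquad b=\frac{P^\top P-I}{2\varepsilon}.$$
Then $u\in w(t)+H^1_\Gamma$.

For bounded sequences $\delta_\varepsilon>0$ and $\mu_\varepsilon\ge0$, define
$$\mathcal W_\varepsilon(t,q)=\frac1{\varepsilon^2}\int_\Omega\big(W(F)+\delta_\varepsilon W_{\rm p}(P)\big)+2\mu_\varepsilon\int_\Omega|\nabla b|^2,$$
$$\mathcal E_\varepsilon(t,q)=\mathcal W_\varepsilon(t,q)-\langle\ell(t),u\rangle,\qquad N_\varepsilon(t,q)=1+\mathcal W_\varepsilon(t,q)+\|z\|_1 .$$
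The gradient term equals $\frac{\mu_\varepsilon}{2\varepsilon^2}\int|\nabla C_{\rm p}|^2$. It is omitted if $\mu_\varepsilon=0$. Otherwise it is $+\infty$ unless $b\in H^1$.

Let $\mathsf d$ be the geodesic distance on $\mathbb P$ for the length element $|C_{\rm p}^{-1/2}\dot C_{\rm p}C_{\rm p}^{-1/2}|$. For a yield constant $r>0$, set
$$\mathcal D_\varepsilon(q,\hat q)=\frac r{2\varepsilon}\int_\Omega\mathsf d(P^2,\hat P^2).$$
For $\delta_\varepsilon=1$, $\mu_\varepsilon=\mu$, $w=0$ and isotropic $W$, this is the model of [GS, §8], up to the normalization of $r$.

We use two facts about $\mathsf d$. The first is the exponential metric increasing property $\mathsf d(\exp A,\exp B)\ge|A-B|$ [Bh, Theorem 6.1.4]. It gives
$$\mathcal D_\varepsilon(q,\hat q)\ge r\|z-\hat z\|_1.\tag{1}$$
(The reverse inequality, stated in [GS, Lemma 4.1], holds for commuting matrices but not in general. We do not use it.) The second follows by computing the length of $s\mapsto\exp(A+s(B-A))$:
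$$\mathsf d(\exp A,\exp B)\le\big(1+C|A|+C|B|\big)|A-B|\qquad(|A|,|B|\le1).\tag{2}$$

Let $\mathrm{Diss}_\varepsilon(t)$ be the $\mathcal D_\varepsilon$-variation of a trajectory on $[0,t]$.

**Definition.** Let $\eta\ge 0$. A trajectory $q(t)$ of finite-energy states is an *$\eta$-solution* if $s\mapsto\partial_t\mathcal E_\varepsilon(s,q(s))$ is integrable and, for all $t$ and all states $\hat q$,
$$\mathcal E_\varepsilon(t,q(t))\le\mathcal E_\varepsilon(t,\hat q)+\mathcal D_\varepsilon(q(t),\hat q)+\eta\big(N_\varepsilon(t,q(t))+N_\varepsilon(t,\hat q)\big),\tag{S}$$
$$\mathcal E_\varepsilon(t,q(t))+\mathrm{Diss}_\varepsilon(t)\le\mathcal E_\varepsilon(0,q(0))+\int_0^t\partial_t\mathcal E_\varepsilon(s,q(s))\,ds+\eta.\tag{E}$$

Energetic solutions are $0$-solutions. For $d=3$, $w=0$ and $\mu_\varepsilon>0$, they exist under the hypotheses of [GS, Theorem 7.1]. An example satisfying those hypotheses and (A1)–(A2) is
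$$W(F)=\big(|F|^2/3\big)^4+\tfrac83(\det F)^{-1}-\tfrac{11}3,\qquad W_{\rm p}=\operatorname{tr}C_{\rm p}^4-3.$$
It is excluded from [GS, Theorem 8.1]. Proposition 7 below shows that time discretization always produces $\eta$-solutions, even without polyconvexity or a gradient term.

### 2.2 The limit problems

Assume $\delta_\varepsilon\to\delta$ and $\mu_\varepsilon\to\mu$. We consider two regimes.

**(H) Hardening:** $\delta>0$ and $\mu\ge0$. Here $\mathcal A(w)$ is the set of triples $(u,e,p)$ with $u\in w+H^1_\Gamma$, $p\in L^2(\Omega;\mathbb S_0)$ and $Eu=e+p$. If $\mu>0$, we also require $p\in H^1$. In this regime we put $\alpha=r$.

**(P) Perfect plasticity:** $\delta=\mu=0$ and $\delta_\varepsilon/\varepsilon\to\infty$. We adopt the setting of [DDM]:

* $\partial\Omega$ is $C^2$. The sets $\Gamma$ and $\Gamma_1=\partial\Omega\setminus\overline\Gamma$ have a common relative boundary, which is a possibly empty $C^2$ manifold of dimension $d-2$.
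* $\mathbb C\mathbb S_0\subset\mathbb S_0$. This is automatic for isotropic $W$.
* $\langle\ell(t),v\rangle=\int_\Omega f(t)\cdot v+\int_{\Gamma_1}h(t)\cdot v$, with $f\in C^1([0,T];L^d)$ and $h\in C^1([0,T];L^\infty)$.

We assume a safe-load condition with a bounded stress field: there are $\alpha>0$ and $\varrho\in C^1([0,T];L^\infty(\Omega;\mathbb S))$ such that
$$\langle\ell(t),v\rangle=\int_\Omega\varrho(t):Ev\quad(v\in H^1_\Gamma),\qquad|\varrho_D|\le r-\alpha.\tag{3}$$
Here $\mathcal A(w)$ is the set of $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\mathbb S)\times M_b(\Omega\cup\Gamma;\mathbb S_0)$ with
$$Eu=e+p\ \text{ in }\Omega,\qquad p=(w-u)\odot\nu\,\mathcal H^{d-1}\ \text{ on }\Gamma.$$

In both regimes, omitting terms with zero coefficient, set
$$\mathcal W_0(e,p)=\int_\Omega\Big(Q(e)+\frac\delta2\mathbb Hp:p+2\mu|\nabla p|^2\Big),\qquad\mathcal E_0=\mathcal W_0(e,p)-\langle\ell(t),u\rangle,$$
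$$\Pi(t,u,e)=\int_\Omega\mathbb Ce:E\dot w(t)-\langle\ell(t),\dot w(t)\rangle-\langle\dot\ell(t),u\rangle .$$

A *linearized evolution* is a map $t\mapsto(u,e,p)(t)\in\mathcal A(w(t))$ such that, for every $t$,
$$\langle\ell(t),\tilde u\rangle\le D\mathcal W_0(e(t),p(t))[\tilde e,\tilde p]+r\|\tilde p\|_1\quad\text{for all }(\tilde u,\tilde e,\tilde p)\in\mathcal A(0),\tag{S$_0$}$$
$$\mathcal E_0(t)+r\operatorname{Var}(p;0,t)=\mathcal E_0(0)+\int_0^t\Pi(s)\,ds.\tag{E$_0$}$$
The functionals are evaluated along the map, and the variation is taken in $\|\cdot\|_1$. By convexity, (S$_0$) is equivalent to global stability.

We use the following known facts.

**(F1)** In regime (H), the evolution is determined by its initial value. It is Lipschitz in time with values in $H^1\times L^2\times L^2$, and $p$ is Lipschitz in $H^1$ if $\mu>0$ [MR, Chapter 3].

**(F2)** In regime (P), the evolutions are the solutions of the Prandtl–Reuss system. They are absolutely continuous in $BD\times L^2\times M_b$, and $e$ is determined by the initial value [DDM, §§5–6].

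**(F3)** (Stress–strain duality of Kohn and Temam; see [DDM, §2.3].) In regime (P), let $\Lambda$ be a load with densities in $L^d(\Omega)$ and $L^\infty(\Gamma_1)$. Let $\sigma\in L^2(\Omega;\mathbb S)$ satisfy $\sigma_D\in L^\infty$ and $\int\sigma:Ev=\langle\Lambda,v\rangle$ on $H^1_\Gamma$. For $(u,e,p)\in\mathcal A(w)$ there is a measure $[\sigma_D:p]$ on $\Omega\cup\Gamma$ with $|[\sigma_D:p]|\le\|\sigma_D\|_\infty|p|$ such that, for $\theta\in C^1(\overline\Omega)$,
$$\int\theta\,d[\sigma_D:p]+\int_\Omega\theta\,\sigma:(e-Ew)+\int_\Omega\sigma:\big((u-w)\odot\nabla\theta\big)=\langle\Lambda,\theta(u-w)\rangle.\tag{4}$$

### 2.3 Main results

We write $(u_\varepsilon,e_\varepsilon,z_\varepsilon)\rightharpoonup(u,e,p)$ if $u_\varepsilon\to u$ in $L^1$, $e_\varepsilon\rightharpoonup e$ in $L^2$, and $z_\varepsilon\overset*\rightharpoonup p$ in $M_b(\Omega\cup\Gamma)=C_0(\Omega\cup\Gamma)^*$.

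**Theorem 1.** *Assume (A1)–(A3) and either (H) or (P). Let $q_\varepsilon$ be $\eta_\varepsilon$-solutions with $\eta_\varepsilon\to0$. Suppose that*
$$(u_\varepsilon,e_\varepsilon,z_\varepsilon)(0)\rightharpoonup(u^0,e^0,p^0)\in\mathcal A(w(0)),\qquad\mathcal W_\varepsilon(0,q_\varepsilon(0))\to\mathcal W_0(e^0,p^0).$$
*In regime (P), suppose also that $\|z_\varepsilon(0)\|_1\to\|p^0\|_1$.*

*Then $u_\varepsilon(t)$ is bounded in $BD$, uniformly in $\varepsilon$ and $t$. Along a subsequence, $(u_\varepsilon,e_\varepsilon,z_\varepsilon)(t)\rightharpoonup(u,e,p)(t)$ for all $t$, where $(u,e,p)$ is a linearized evolution starting from $(u^0,e^0,p^0)$. Uniformly in $t\in[0,T]$,*
$$u_\varepsilon\to u\text{ in }L^1,\quad e_\varepsilon\to e\text{ in }L^2,\quad\mathcal W_\varepsilon\to\mathcal W_0,\quad\mathcal E_\varepsilon\to\mathcal E_0,\quad\mathrm{Diss}_\varepsilon(t)\to r\operatorname{Var}(p;0,t).$$

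*In regime (P), $e_\varepsilon$ converges along the whole sequence. In regime (H), everything converges along the whole sequence, and, uniformly in $t$,*
$$u_\varepsilon\to u\text{ in }H^1,\qquad z_\varepsilon\to p\text{ in }L^2,\qquad b_\varepsilon\to p\text{ in }H^1\text{ if }\mu>0.\tag{5}$$

The hypotheses on the initial data hold for $q_\varepsilon(0)=(\mathrm{id},I)$ when $w(0)=0$. This state is stable when also $\ell(0)=0$.

If $\mu>0$ and $W_{\rm p}=\infty$ outside a compact set, the chain rule turns (5) into $z_\varepsilon\to p$ in $H^1$. This recovers [GS, Theorem 8.1], whose proof also uses the quadratic lower bound in (A2).

**Theorem 2 (sharpness).** *Assume (A1)–(A2). Let $\Omega,\Gamma$ be as in (P), with $\Gamma_1\ne\emptyset$, and suppose $\delta_\varepsilon+\mu_\varepsilon\le\kappa\varepsilon$ for some $\kappa<\infty$. There is $\lambda>0$ such that, for the data $w=0$, $f=0$, $h(t)=\lambda t\nu$, all $\eta_\varepsilon$-solutions with $\eta_\varepsilon\to0$ and $q_\varepsilon(0)=(\mathrm{id},I)$ satisfy*
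$$\liminf_{\varepsilon\to0}\ \sup_{t\in[0,T]}\ \varepsilon\|\operatorname{div}u_\varepsilon(t)\|_1>0 .$$

This load satisfies (3) with $\varrho=\lambda tI$ and $\varrho_D=0$. Yet $\nabla y_\varepsilon$ does not even tend to $I$ in $L^1$ uniformly in time.

Consequently, when $\Gamma_1\neq\emptyset$, $\delta_\varepsilon\to0$ and $\mu_\varepsilon=O(\varepsilon)$, the conclusion of Theorem 1 holds for all data allowed in (P) **if and only if** $\delta_\varepsilon/\varepsilon\to\infty$.

## 3. Basic estimates

In Sections 3–5 we assume (A1)–(A3) and either (H) or (P). In both regimes $\varepsilon/\delta_\varepsilon\to0$.

**Lemma 4 (kinematics).** *Let $\mathcal W=\mathcal W_\varepsilon(t,q)<\infty$ and put $\xi=Eu-e-z$. Then*
$$\|e\|_2^2+\delta_\varepsilon\big(\|u\|_{H^1}^2+\|z\|_2^2+\varepsilon^{-2}\|P-I\|_2^2\big)\le C(1+\mathcal W),\tag{6}$$
$$\|\xi\|_1\le C\frac{\varepsilon}{\delta_\varepsilon}(1+\mathcal W),\qquad\|\psi-\mathrm{id}\|_{H^1}^2\le C\frac{\varepsilon^2}{\delta_\varepsilon}(1+\mathcal W).\tag{7}$$

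*Proof.* Since $|U-I|=\operatorname{dist}(F,SO(d))$, the bounds on $e$ and $P-I$ follow from (A1)–(A2). The singular values $s_i$ of $P$ have product one. Hence
$$\varepsilon|z|\le\sum_i|\log s_i|=2\sum_i(\log s_i)^+\le2\sum_i|s_i-1|\le C|P-I|.\tag{8}$$

Next we show
$$\operatorname{dist}^2(FP,SO(d))\le C\big(W(F)+W_{\rm p}(P)\big).\tag{9}$$
If $W+W_{\rm p}\ge1$, this follows from the last inequality in (A2). Otherwise $P$ is bounded, and we use $|FP-R|\le|U-I||P|+|P-I|$.

Geometric rigidity [FJM] with a boundary condition [DNP, proof of Prop. 3.4] gives
$$\|u\|_{H^1}^2\le C\varepsilon^{-2}\int_\Omega\operatorname{dist}^2(\nabla y,SO(d))+C\|w(t)\|_{L^2(\Gamma)}^2 .$$
Together with (9), this proves (6).

Put $s=|\nabla y-I|+|U-I|+|P-I|$. We claim that $|\varepsilon\xi|\le Cs^2$ pointwise. For small $s$, expanding $\nabla y^\top\nabla y=P^\top U^2P$ gives
$$\operatorname{sym}(\nabla y-I)=(U-I)+\operatorname{sym}(P-I)+O(s^2),$$
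while $\varepsilon z=\operatorname{sym}(P-I)+O(s^2)$. For $s$ bounded away from zero, (8) gives $|\varepsilon\xi|\le Cs\le Cs^2$. Integrating and using (6) proves the bound on $\xi$.

Finally, $\psi=g^{-1}\circ y$ gives $\|\psi-\mathrm{id}\|_{H^1}\le C\varepsilon(1+\|u\|_{H^1})$. ∎

**Lemma 5 (elastic increments).** *For each $L>0$ there are numbers $\omega_\varepsilon\to0$ with the following property. Let $U=I+\varepsilon e$ be symmetric positive definite, let $V=\varepsilon^{-2}W(U)$, and let $|A|,|B|\le L$. Then*
$$\Big|\varepsilon^{-2}W\big((I+\varepsilon A)U(I+\varepsilon B)\big)-V-\big[Q(e+A+B)-Q(e)\big]\Big|\le\omega_\varepsilon(1+V).\tag{10}$$
*If $DW(I+X)=\mathbb CX+o(|X|)$, then also*
$$|\varepsilon^{-1}DW(U)U-\mathbb Ce|\le\omega_\varepsilon(1+V).\tag{11}$$

*Proof.* Recall that $V\ge c|e|^2$.

Suppose $|e|\le\varepsilon^{-3/4}$. The product in (10) equals $I+\varepsilon\big(e+A+B+O(\varepsilon(1+|e|))\big)$. Both it and $U$ lie within $C\varepsilon^{1/4}$ of $I$. The expansions at $I$ bound both left-hand sides by $o(1)(1+|e|^2)$.

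Suppose $|e|>\varepsilon^{-3/4}$, so that $V\ge c\varepsilon^{-3/2}$. As in [B] and [MS, Lemma 4.1], consider $F_s=(I+s\varepsilon A)U(I+s\varepsilon B)$. The stress bounds give $|\frac d{ds}W(F_s)|\le C\varepsilon(1+W(F_s))$. By Gronwall's lemma,
$$|W(F_1)-W(U)|\le C\varepsilon(1+W(U)).$$
Also $|DW(U)U|\le C(1+W(U))$. Both left-hand sides are therefore at most $C(\varepsilon^{-1}+\varepsilon V+|e|)\le C\varepsilon^{1/2}V$. ∎

**Lemma 6 (a priori bounds).** *For finite-energy states and $s,t\in[0,T]$,*
$$\mathcal E_\varepsilon+r\|z\|_1\ge cN_\varepsilon-C,\qquad|\mathcal E_\varepsilon|+|\partial_t\mathcal E_\varepsilon|\le CN_\varepsilon,\qquad N_\varepsilon(s,q)\le CN_\varepsilon(t,q).\tag{12}$$
*The trajectories in Theorem 1 satisfy $\sup_tN_\varepsilon(t,q_\varepsilon(t))+\mathrm{Diss}_\varepsilon(T)\le C$.*

*Proof.* In regime (P), use (3) with $v=u-w(t)$ and insert $Eu=e+z+\xi$. Since $\operatorname{tr}z=0$, Lemma 4 gives
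$$|\langle\ell,u\rangle|\le(r-\alpha)\|z\|_1+C(1+\mathcal W_\varepsilon)^{1/2}+C\frac\varepsilon{\delta_\varepsilon}(1+\mathcal W_\varepsilon).$$
For small $\varepsilon$ this is at most $(r-\alpha)\|z\|_1+\frac12\mathcal W_\varepsilon+C$. In regime (H), the same bound follows directly from (6). In the same way, $|\langle\dot\ell,u\rangle|\le CN_\varepsilon$ in both regimes.

At fixed $q$, we have $\partial_tF=\varepsilon GF$, where
$$G=\nabla\dot w(t,\psi)\big(I+\varepsilon\nabla w(t,\psi)\big)^{-1}$$
is bounded. The stress bound and Gronwall's lemma justify differentiation under the integral. By frame indifference,
$$\partial_t\mathcal E_\varepsilon=\int_\Omega\varepsilon^{-1}DW(U)U:R^\top GR-\langle\ell,\dot w(t,\psi)\rangle-\langle\dot\ell,u\rangle.\tag{13}$$
The first term is $\partial_t\mathcal W_\varepsilon$. It vanishes if $w\equiv0$, and otherwise it is bounded by $C(1+\mathcal W_\varepsilon)$ by (11). The second term obeys the same bound by (7). This proves (12), using Gronwall's lemma for the last inequality.

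For a trajectory, let $a(t)=\int_0^t|\partial_t\mathcal E_\varepsilon(s,q_\varepsilon(s))|\,ds$. By (1), $r\|z_\varepsilon(t)\|_1\le C+\mathrm{Diss}_\varepsilon(t)$. Thus (E) and (12) give $N_\varepsilon(t,q_\varepsilon(t))\le C(1+a(t))$, and hence $a'\le C(1+a)$. So $a$ and $N_\varepsilon$ are bounded. Then (E) bounds the dissipation. ∎

The next scheme is the approximate incremental problem of [MRS, MS].

**Proposition 7.** *Let $q_0$ have finite energy and satisfy (S) at $t=0$ with $\eta=0$. Take a partition $0=t_0<\dots<t_n=T$ of fineness $\tau$, and let $\gamma>0$. One can choose $q_i$ recursively to minimize $\mathcal E_\varepsilon(t_i,\cdot)+\mathcal D_\varepsilon(q_{i-1},\cdot)$ up to an error $\gamma(t_i-t_{i-1})$. The right-continuous piecewise constant interpolant is a $C(\tau+\gamma)$-solution.*

*Proof.* The infima are finite by (1) and (12). Comparing $q_i$ with $q_{i-1}$ and summing gives (E) with error $\gamma T$. By the triangle inequality for $\mathcal D_\varepsilon$, the state $q_i$ is stable at $t_i$ up to an error $\gamma T$. By (12), replacing $t_i$ by $t\in[t_i,t_{i+1})$ changes the two energies in (S) by at most $C\tau(N_\varepsilon(t,q_i)+N_\varepsilon(t,\hat q))$. ∎

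Theorem 1 therefore applies as $\varepsilon,\tau,\gamma\to0$, with no relation between these parameters.

## 4. Limits of states

In this section $t_\varepsilon\to t$, and $q_\varepsilon$ are states with $N_\varepsilon(t_\varepsilon,q_\varepsilon)\le C$. By Lemma 4 and the formula $R=\nabla y\,P^{-1}U^{-1}$,
$$\xi_\varepsilon\to0\text{ in }L^1,\qquad\psi_\varepsilon\to\mathrm{id}\text{ in }H^1,\qquad R_\varepsilon\to I\text{ in measure}.\tag{14}$$

In regime (P), fix functions $\theta_k\in C^1(\overline\Omega;[0,1])$ with compact support in $\Omega\cup\Gamma$ which increase to $1$ on $\Omega\cup\Gamma$. The plastic strain escaping to the traction boundary is measured by
$$\beta=\lim_{k\to\infty}\limsup_{\varepsilon\to0}\|(1-\theta_k)z_\varepsilon\|_1 .$$
In regime (H), put $\beta=0$.

**Lemma 8.** *Along a subsequence, $(u_\varepsilon,e_\varepsilon,z_\varepsilon)\rightharpoonup(u,e,p)\in\mathcal A(w(t))$. For any such convergent sequence the following hold.*

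*(a) $\liminf\mathcal W_\varepsilon(t_\varepsilon,q_\varepsilon)\ge\mathcal W_0(e,p)$.*

*(b) If $\limsup\mathcal W_\varepsilon(t_\varepsilon,q_\varepsilon)\le\mathcal W_0(e,p)$, then $e_\varepsilon\to e$ in $L^2$. In regime (H), the convergences (5) hold as well.*

*(c) The load and the power satisfy*
$$\limsup|\langle\ell(t_\varepsilon),u_\varepsilon\rangle-\langle\ell(t),u\rangle|\le(r-\alpha)\beta,$$
$$\limsup|\partial_t\mathcal E_\varepsilon(t_\varepsilon,q_\varepsilon)-\Pi(t,u,e)|\le C\beta .$$

*Proof. Compactness.* In regime (H), (6) gives weak compactness in $H^1\times L^2\times L^2$, and (14) gives $Eu=e+p$. Taylor expansion and (8) give $\varepsilon|b-z|\le C|P-I|^2$, so $b_\varepsilon-z_\varepsilon\to0$ in $L^1$. If $\mu>0$, it follows that $b_\varepsilon\rightharpoonup p$ in $H^1$.

In regime (P), $Eu_\varepsilon=e_\varepsilon+z_\varepsilon+\xi_\varepsilon$ is bounded in $L^1$. We use the inequality
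$$\|v\|_1\le C\big(\|v\|_{L^1(\Gamma)}+\|Ev\|_1\big)\qquad(v\in BD)\tag{15}$$
from [DDM, §2.2]. It bounds $u_\varepsilon$ in $BD$. Hence a subsequence converges in the stated sense, and $u_\varepsilon\rightharpoonup u$ in $L^{d/(d-1)}$.

Choose an open set $O$ with $O\cap\partial\Omega=\Gamma$. Extend $v_\varepsilon=u_\varepsilon-w(t_\varepsilon)\in H^1_\Gamma$ by zero to $\Omega\cup O$. Passing to the limit in its symmetric gradient gives
$$E\big((u-w(t))1_\Omega\big)=(e-Ew(t))1_\Omega+p\quad\text{in }\Omega\cup O.$$
This says precisely that $(u,e,p)\in\mathcal A(w(t))$.

*(a) and (b).* We use an elementary fact. Let $Q'$ be a positive definite quadratic form. Suppose that $a_\varepsilon\rightharpoonup a$ in $L^2$, $j_\varepsilon\ge c|a_\varepsilon|^2$, and $j_\varepsilon-Q'(a_\varepsilon)\to0$ in measure. Choose sets $S_\varepsilon$ with $|\Omega\setminus S_\varepsilon|\to0$ on which the last convergence is uniform. Then $1_{S_\varepsilon}a_\varepsilon\rightharpoonup a$, and
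$$\int_\Omega j_\varepsilon=\int_\Omega Q'(1_{S_\varepsilon}a_\varepsilon)+\int_{\Omega\setminus S_\varepsilon}j_\varepsilon+o(1).$$
Hence $\liminf\int j_\varepsilon\ge\int Q'(a)$. If $\int j_\varepsilon\to\int Q'(a)$, the same identity gives $a_\varepsilon\to a$ in $L^2$ and $j_\varepsilon\to Q'(a)$ in $L^1$.

Apply this to $(a_\varepsilon,j_\varepsilon)=(e_\varepsilon,\varepsilon^{-2}W(F_\varepsilon))$ and, in regime (H), to $(z_\varepsilon,\varepsilon^{-2}W_{\rm p}(P_\varepsilon))$. If $\mu>0$, the gradient term is weakly lower semicontinuous. Terms whose coefficient tends to zero are nonnegative. This proves (a).

Under the hypothesis of (b), each energy term converges separately. This gives all the assertions of (b) except the $H^1$ convergence of $u_\varepsilon$ in regime (H).

For that, (9) and the $L^1$ convergence of the densities show that $\varepsilon^{-2}\operatorname{dist}^2(\nabla y_\varepsilon,SO(d))$ is equi-integrable. By [CDM, Corollary 4.2], this implies that $\varepsilon^{-2}|\nabla y_\varepsilon-\bar R_\varepsilon|^2$ is equi-integrable for suitable constant rotations $\bar R_\varepsilon$. By (6), $|\bar R_\varepsilon-I|\le C\varepsilon$. So $|\nabla u_\varepsilon|^2$ is equi-integrable. Since $Eu_\varepsilon=e_\varepsilon+z_\varepsilon+\xi_\varepsilon\to Eu$ in $L^1$, this convergence holds in $L^2$. Korn's inequality finishes the proof of (b).

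*(c).* In regime (H), the terms $\langle\ell,u_\varepsilon\rangle$ and $\langle\dot\ell,u_\varepsilon\rangle$ converge by weak convergence in $H^1$.

In regime (P), we may replace $t_\varepsilon$ by $t$ in $\ell$ and $\dot\ell$, since $u_\varepsilon$ is bounded in $BD$. Let $(\Lambda,\sigma)$ be $(\ell(t),\varrho(t))$ or $(\dot\ell(t),\dot\varrho(t))$. Testing (3), or its time derivative, with $\theta v_\varepsilon$ gives
$$\int\theta\,\sigma_D:z_\varepsilon+\int\theta\,\sigma:(e_\varepsilon+\xi_\varepsilon-Ew(t_\varepsilon))+\int\sigma:(v_\varepsilon\odot\nabla\theta)=\langle\Lambda,\theta v_\varepsilon\rangle .$$
The term containing $\xi_\varepsilon$ tends to zero, because $\sigma\in L^\infty$.

For $\theta=\theta_k$, the right-hand side has no surface term and so converges. Comparison with (4) gives
$$\int\theta_k\,\sigma_D:z_\varepsilon\to\int\theta_k\,d[\sigma_D:p].$$
Now take $\theta=1$ and subtract (4). For each fixed $k$,
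$$\langle\Lambda,u_\varepsilon-u\rangle=\int(1-\theta_k)\,\sigma_D:z_\varepsilon-\int(1-\theta_k)\,d[\sigma_D:p]+o(1).$$
Letting $\varepsilon\to0$ and then $k\to\infty$, we obtain $\limsup|\langle\Lambda,u_\varepsilon-u\rangle|\le\|\sigma_D\|_\infty\beta$.

It remains to treat the first two terms of (13), in either regime. By (14), $R_\varepsilon^\top G_\varepsilon R_\varepsilon\to\nabla\dot w(t)$ boundedly in measure, and $\dot w(t_\varepsilon,\psi_\varepsilon)\to\dot w(t)$ in $H^1$. By (11), these two terms converge to $\int\mathbb Ce:E\dot w-\langle\ell,\dot w\rangle$. ∎

**Lemma 9 (stability).** *If, in addition, $q_\varepsilon$ satisfies (S) at $t_\varepsilon$ with $\eta_\varepsilon\to0$, then the limit $(u,e,p)$ satisfies (S$_0$) at $t$.*

*Proof.* Fix $\varphi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ vanishing on $\Gamma$, and $\zeta\in C^1(\overline\Omega;\mathbb S_0)$. Let $\chi\in C_c^\infty(\mathbb S;[0,1])$ equal $1$ on $\{|A|\le1\}$ and $0$ on $\{|A|\ge2\}$. For fixed $M\ge1$, define the competitor $\hat q_\varepsilon$ by
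$$\hat\psi_\varepsilon=\psi_\varepsilon+\varepsilon\varphi(\psi_\varepsilon),\qquad\hat P_\varepsilon=\exp\big(\varepsilon(z_\varepsilon+\chi_\varepsilon\zeta)\big),\qquad\chi_\varepsilon=\chi(z_\varepsilon/M).$$
The variation of $\psi_\varepsilon$ by composition is that of [MS]. The plastic strain changes only where $|z_\varepsilon|\le2M$. Since $\|z_\varepsilon\|_1\le C$,
$$\|1-\chi_\varepsilon\|_2\le CM^{-1/2}.\tag{16}$$
Below, $o(1)$ refers to $\varepsilon\to0$ at fixed $M$. The sign $\approx$ means equality up to an error $CM^{-1/2}+o(1)$, with $C$ independent of $M$.

*Dissipation.* By (2), $\mathcal D_\varepsilon(q_\varepsilon,\hat q_\varepsilon)\le r\|\zeta\|_1+o(1)$.

*Load.* By (14),
$$\hat u_\varepsilon-u_\varepsilon=\varphi(\psi_\varepsilon)+w(t_\varepsilon,\hat\psi_\varepsilon)-w(t_\varepsilon,\psi_\varepsilon)\to\varphi\quad\text{in }H^1.$$

*Elastic energy.* We have $\hat F_\varepsilon=J_\varepsilon F_\varepsilon P_\varepsilon\hat P_\varepsilon^{-1}$, where
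$$J_\varepsilon=\nabla g(\hat\psi_\varepsilon)\big(I+\varepsilon\nabla\varphi(\psi_\varepsilon)\big)\nabla g(\psi_\varepsilon)^{-1}=I+\varepsilon\nabla\varphi(\psi_\varepsilon)+O(\varepsilon^2).$$
Write $R_\varepsilon^\top J_\varepsilon R_\varepsilon=I+\varepsilon A_\varepsilon$ and $P_\varepsilon\hat P_\varepsilon^{-1}=I+\varepsilon B_\varepsilon$. Then $A_\varepsilon$ is uniformly bounded and tends to $\nabla\varphi$ in $L^2$. Also $B_\varepsilon+\chi_\varepsilon\zeta\to0$ uniformly. By frame indifference,
$$W(\hat F_\varepsilon)=W\big((I+\varepsilon A_\varepsilon)U_\varepsilon(I+\varepsilon B_\varepsilon)\big).$$
Integrating (10) and using (16) gives
$$\varepsilon^{-2}\int\big(W(\hat F_\varepsilon)-W(F_\varepsilon)\big)\approx\int\big(Q(e+E\varphi-\zeta)-Q(e)\big).$$

*Hardening.* The expansion in (A2) applies uniformly on $\{|z_\varepsilon|\le2M\}$. Hence
$$\frac{\delta_\varepsilon}{\varepsilon^2}\int\big(W_{\rm p}(\hat P_\varepsilon)-W_{\rm p}(P_\varepsilon)\big)=\delta_\varepsilon\int\big(\chi_\varepsilon\mathbb Hz_\varepsilon:\zeta+\tfrac12\chi_\varepsilon^2\,\mathbb H\zeta:\zeta\big)+o(1).$$
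In regime (P) this tends to zero. In regime (H) it is $\approx\delta\int(\mathbb Hp:\zeta+\frac12\mathbb H\zeta:\zeta)$, by (6) and (16).

*Gradient term, when $\mu_\varepsilon>0$.* Let $\Theta_\varepsilon(A)=(\exp(2\varepsilon A)-I)/(2\varepsilon)$ for $A\in\mathbb S$. Both $\Theta_\varepsilon$ and its inverse tend to the identity in $C^1$ on bounded sets. We have $\hat b_\varepsilon=b_\varepsilon+\Psi_\varepsilon(b_\varepsilon,\zeta)$, where
$$\Psi_\varepsilon(B,Z)=\Theta_\varepsilon\big(A+\chi(A/M)Z\big)-B,\qquad A=\Theta_\varepsilon^{-1}(B).$$
For small $\varepsilon$, this function vanishes when $|B|\ge3M$, so it extends by zero to all $B\in\mathbb S$. It converges to $\chi(B/M)Z$ in $C^1$, uniformly for $B\in\mathbb S$ and bounded $Z$. Moreover $\chi(b_\varepsilon/M)-\chi_\varepsilon\to0$ uniformly. The chain rule gives $\hat b_\varepsilon\in H^1$ and
$$|\nabla\hat b_\varepsilon-\nabla b_\varepsilon-\chi_\varepsilon\nabla\zeta|\le\big(C/M+o(1)\big)|\nabla b_\varepsilon|+o(1).$$
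Since $\sqrt{\mu_\varepsilon}\|\nabla b_\varepsilon\|_2\le C$, we get $\sqrt{\mu_\varepsilon}\|\nabla\hat b_\varepsilon-\nabla b_\varepsilon-\nabla\zeta\|_2\approx0$. Therefore
$$2\mu_\varepsilon\int\big(|\nabla\hat b_\varepsilon|^2-|\nabla b_\varepsilon|^2\big)\approx2\mu_\varepsilon\int\big(2\nabla b_\varepsilon\cdot\nabla\zeta+|\nabla\zeta|^2\big).$$
If $\mu=0$, the right-hand side is $O(\sqrt{\mu_\varepsilon})$. If $\mu>0$, it converges to $2\mu\int(|\nabla(p+\zeta)|^2-|\nabla p|^2)$.

*Conclusion.* These estimates also show that $N_\varepsilon(t_\varepsilon,\hat q_\varepsilon)$ is bounded. Insert $\hat q_\varepsilon$ in (S), let $\varepsilon\to0$, and then let $M\to\infty$. This gives
$$\langle\ell(t),\varphi\rangle\le\mathcal W_0(e+E\varphi-\zeta,p+\zeta)-\mathcal W_0(e,p)+r\|\zeta\|_1 .$$
Replace $(\varphi,\zeta)$ by $s(\varphi,\zeta)$, divide by $s$, and let $s\downarrow0$. We obtain (S$_0$) for the test triples $(\varphi,E\varphi-\zeta,\zeta)$.

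In regime (H), these triples are dense in $\mathcal A(0)$.

In regime (P), put $\sigma=\mathbb Ce$. Taking $\zeta=0$ gives $\int\sigma:Ev=\langle\ell(t),v\rangle$ on $H^1_\Gamma$. Taking $\varphi=0$ gives $|\sigma_D|\le r$ almost everywhere. Now (4) with $\theta=1$ gives (S$_0$) for all triples in $\mathcal A(0)$. ∎

## 5. Proof of Theorem 1

**Step 1: compactness.** Lemmas 4 and 6, together with (15), give the bound in $BD$. By (1), $z_\varepsilon$ has uniformly bounded variation in $L^1$. Helly's theorem for duals of separable spaces [DDM, Appendix] gives a subsequence such that, for every $t$,
$$z_\varepsilon(t)\overset*\rightharpoonup p(t),\qquad\mathrm{Diss}_\varepsilon(t)\to r\big(\operatorname{Var}(p;0,t)+m(t)\big).$$
This defines $m$. It is a difference of bounded monotone functions, and $m\ge0$ by (1) and lower semicontinuity.

By Lemmas 8 and 9, at each $t$ the triples $(u_\varepsilon,e_\varepsilon,z_\varepsilon)(t)$ have limit points, and all of them satisfy (S$_0$). They are bounded uniformly in $t$.

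Let $(u,e,p(t))$ and $(u',e',p(t'))$ be limit points at times $t$ and $t'$. Write $\Delta$ for the value at $t'$ minus the value at $t$. Test the two inequalities (S$_0$) with
$$\pm(\Delta u-\Delta w,\ \Delta e-E\Delta w,\ \Delta p)\in\mathcal A(0)\tag{17}$$
and add them. The result is
$$\mathcal W_0(\Delta e,\Delta p)\le r\|\Delta p\|_1+C|t-t'|.\tag{18}$$

For $t=t'$, this shows that $e$ is unique. Then $u$ is unique, by Korn's inequality or by (15). So the subsequence already chosen converges at every $t$ to a triple $(u,e,p)(t)$.

Since $p$ has bounded variation, (18) also shows that $e$ is continuous in $L^2$ outside a countable set of times. The same then holds for $u$, in $H^1$ in regime (H) and in $BD$ in regime (P).

**Step 2: the lower energy estimate.** Take a partition $(t_i)$ of $[0,t]$, and let $\Delta$ denote the increment from $t_{i-1}$ to $t_i$. Test (S$_0$) at $t_{i-1}$ with (17), with the plus sign. By convexity of $\mathcal W_0$,
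$$\Delta\mathcal E_0+r\|\Delta p\|_1\ge\int\mathbb Ce(t_{i-1}):E\Delta w-\langle\ell(t_{i-1}),\Delta w\rangle-\langle\Delta\ell,u(t_i)\rangle .$$
Sum over $i$ and let the fineness tend to zero. By Step 1 and dominated convergence,
$$\mathcal E_0(t)+r\operatorname{Var}(p;0,t)\ge\mathcal E_0(0)+\int_0^t\Pi(s)\,ds.\tag{19}$$

**Step 3: no dissipation is lost.** Let $\beta(t)$ be the quantity $\beta$ for the sequence $z_\varepsilon(t)$. We claim that
$$\beta(t)\le m(t).\tag{20}$$
Only regime (P) needs a proof. There, $\|z_\varepsilon(0)\|_1\to\|p^0\|_1$ and $\liminf\|\theta_kz_\varepsilon(0)\|_1\ge\|\theta_kp^0\|_1$ imply $\beta(0)=0$. For any partition of $[0,t]$, (1) gives
$$\frac1r\mathrm{Diss}_\varepsilon(t)\ge\sum_i\big\|\theta_k\big(z_\varepsilon(t_i)-z_\varepsilon(t_{i-1})\big)\big\|_1+\|(1-\theta_k)z_\varepsilon(t)\|_1-\|(1-\theta_k)z_\varepsilon(0)\|_1 .$$
Let $\varepsilon\to0$, then $k\to\infty$, and take the supremum over partitions. This proves (20).

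By Lemma 8(c), $\mathcal E_\varepsilon(0,q_\varepsilon(0))\to\mathcal E_0(0)$. We now take the upper limit in (E), using Lemma 8(c) and (20). The powers are uniformly bounded, so Fatou's lemma applies. We obtain
$$\begin{aligned}&\limsup_{\varepsilon\to0}\mathcal W_\varepsilon(t,q_\varepsilon(t))-\langle\ell(t),u(t)\rangle+r\operatorname{Var}(p;0,t)+\alpha\,m(t)\\&\qquad\le\mathcal E_0(0)+\int_0^t\big(\Pi(s)+Cm(s)\big)\,ds.\end{aligned}\tag{21}$$
The coefficient $\alpha$ arises because the dissipation contributes $rm(t)$, while the load can take away at most $(r-\alpha)m(t)$.

Combining (21) with (19) gives
$$\Big[\limsup_{\varepsilon\to0}\mathcal W_\varepsilon(t,q_\varepsilon(t))-\mathcal W_0(e(t),p(t))\Big]+\alpha\,m(t)\le C\int_0^tm(s)\,ds .$$
The bracket is nonnegative by Lemma 8(a). Gronwall's lemma gives $m\equiv0$, and then the bracket vanishes too.

Hence $\beta\equiv0$, and the energies, dissipation and power converge at every time. Inequalities (19) and (21) give (E$_0$). So $(u,e,p)$ is a linearized evolution.

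**Step 4: uniformity in time.** By (F1) or (F2), the limit evolution and $\operatorname{Var}(p;0,\cdot)$ are continuous. The monotone functions $\mathrm{Diss}_\varepsilon$ therefore converge uniformly.

Let $t_\varepsilon\to t$. By (1),
$$r\|z_\varepsilon(t_\varepsilon)-z_\varepsilon(t)\|_1\le|\mathrm{Diss}_\varepsilon(t_\varepsilon)-\mathrm{Diss}_\varepsilon(t)|\to0 .$$
So $z_\varepsilon(t_\varepsilon)\overset*\rightharpoonup p(t)$, and this sequence has $\beta=0$. By Lemmas 8 and 9 and the uniqueness argument of Step 1,
$$(u_\varepsilon,e_\varepsilon,z_\varepsilon)(t_\varepsilon)\rightharpoonup(u,e,p)(t).$$
The load term converges by Lemma 8(c). Now (E) at $t_\varepsilon$ and (E$_0$) at $t$ give
$$\limsup\mathcal W_\varepsilon(t_\varepsilon,q_\varepsilon(t_\varepsilon))\le\mathcal W_0(e(t),p(t)).$$
By Lemma 8(a) and (b), all the asserted convergences hold along $t_\varepsilon$. Since $t_\varepsilon$ was arbitrary and the limits are continuous, they are uniform in time.

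The statements about the whole sequence follow from the uniqueness assertions in (F1) and (F2). ∎

## 6. Proof of Theorem 2

We first construct a smooth volume-preserving diffeomorphism $\Phi$ of $\mathbb R^d$ which equals the identity near $\overline\Gamma$, is as close to the identity in $C^1$ as we wish, and satisfies
$$a:=\int_\Omega\operatorname{div}(\Phi-\mathrm{id})>0.$$

Choose coordinates with $0\in\Gamma_1$ and with the outer normal at $0$ along the positive $x_d$-axis. Let $\phi(x)=\phi_1(x')\phi_2(x_d)$, where $\phi_1,\phi_2$ are smooth and compactly supported, $\phi_1\not\equiv0$, and $\phi_2(0)\phi_2'(0)>0$. The field
$$X=(\partial_d\phi,0,\dots,0,-\partial_1\phi)$$
is divergence free. Integration by parts gives
$$\begin{aligned}\int_{\{x_d<0\}}\operatorname{tr}\big((\nabla X)^2\big)&=2\int_{\{x_d<0\}}\big((\partial_1\partial_d\phi)^2-\partial_1^2\phi\,\partial_d^2\phi\big)\\&=2\phi_2(0)\phi_2'(0)\int|\partial_1\phi_1|^2\,dx'>0 .\end{aligned}$$

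The sets $\Omega/\rho$ converge locally to $\{x_d<0\}$ as $\rho\to0$. So for small $\rho$, the field $Y(x)=\rho X(x/\rho)$ vanishes near $\overline\Gamma$ and satisfies $\int_\Omega\operatorname{tr}((\nabla Y)^2)>0$. Its flow $\Phi_s$ preserves volume, and
$$\operatorname{div}(\Phi_s-\mathrm{id})=\tfrac{s^2}2\operatorname{tr}\big((\nabla Y)^2\big)+O(s^3).$$
We take $\Phi=\Phi_s$ with $s$ small and fixed.

Consider the competitor $\hat q=(\Phi,\hat P)$ with $\hat P=(\nabla\Phi^\top\nabla\Phi)^{1/2}$. Its elastic factor is a rotation, so its elastic energy vanishes. For small $s$, the function $W_{\rm p}(\hat P)$ is bounded. Write $q^0=(\mathrm{id},I)$. Since $\delta_\varepsilon+\mu_\varepsilon\le\kappa\varepsilon$,
$$N_\varepsilon(T,\hat q)+\mathcal D_\varepsilon(q^0,\hat q)\le C_0/\varepsilon,$$
where $C_0$ does not depend on $\lambda$.

On $H^1_\Gamma$ we have $\langle\ell(t),v\rangle=\lambda t\int_\Omega\operatorname{div}v$. Choose $\lambda=(C_0+1)/(Ta)$. Then
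$$\mathcal E_\varepsilon(T,\hat q)+\mathcal D_\varepsilon(q^0,\hat q)\le-1/\varepsilon.\tag{22}$$

Let $K_\varepsilon=\sup_t\|\operatorname{div}u_\varepsilon(t)\|_1$, which we may assume finite. By (E),
$$\mathcal W_\varepsilon(T,q_\varepsilon(T))+\mathrm{Diss}_\varepsilon(T)\le2\lambda TK_\varepsilon+\eta_\varepsilon .$$
With (1), this gives $N_\varepsilon(T,q_\varepsilon(T))\le C(1+K_\varepsilon)$. Also
$$\mathcal D_\varepsilon(q_\varepsilon(T),\hat q)\le\mathrm{Diss}_\varepsilon(T)+\mathcal D_\varepsilon(q^0,\hat q).$$
Thus (S) at time $T$ and (22) yield
$$-\lambda TK_\varepsilon\le\mathcal E_\varepsilon(T,q_\varepsilon(T))\le-\frac{1-C_0\eta_\varepsilon}\varepsilon+C(1+K_\varepsilon).$$
Hence $\liminf\varepsilon K_\varepsilon>0$. ∎

## 7. The classical model in $P$

We now take the model of [MS] with von Mises dissipation. Let $\mu_\varepsilon=0$, and let $P$ take values in $SL(d)$. Assume (A2) on $SL(d)$, with the expansion valid for all trace-free $A$. Define
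$$\mathcal D_\varepsilon(q,\hat q)=\frac r\varepsilon\int_\Omega\mathsf d_*(P,\hat P),\qquad\mathsf d_*(P,\hat P)=\inf\int_0^1|L(s)|\,ds .$$
The infimum is over paths from $P$ to $\hat P$ with $\dot P=LP$ and $L(s)\in\mathbb S_0$. All other definitions are unchanged. In particular $z=\log(P^\top P)/(2\varepsilon)$.

**Theorem 3.** *Theorems 1 and 2 and Proposition 7 hold for this model, provided the initial data in Theorem 1 also satisfy $\int_\Omega\mathsf d_*(I,P_\varepsilon(0))\le C\varepsilon$.*

*Proof.* Along an admissible path, $C_{\rm p}=P^\top P$ satisfies $\dot C_{\rm p}=2P^\top LP$. Since $PC_{\rm p}^{-1/2}$ is a rotation,
$$|C_{\rm p}^{-1/2}\dot C_{\rm p}C_{\rm p}^{-1/2}|=2|L|.$$
Hence $\mathsf d(P^\top P,\hat P^\top\hat P)\le2\mathsf d_*(P,\hat P)$, and (1) holds.

Section 3 did not use symmetry of $P$, so it applies unchanged. Section 6 also applies unchanged, because $\mathsf d_*(I,\hat P)\le|\log\hat P|$ for $\hat P\in\mathbb P$.

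The dissipation bound and the triangle inequality give $\int\mathsf d_*(I,P_\varepsilon(t))\le C\varepsilon$ for all $t$. It therefore suffices to prove Lemmas 8 and 9 for states satisfying this bound.

Let $\chi_\varepsilon$ be the indicator function of $\{\mathsf d_*(I,P_\varepsilon)\le M\varepsilon\}$. It satisfies (16). On this set, integrating $\dot P=LP$ along a path of length at most $2M\varepsilon$ gives $P_\varepsilon=I+\int L\,ds+O_M(\varepsilon^2)$. Since $\int L\,ds$ is symmetric, we get
$$P_\varepsilon=I+\varepsilon z_\varepsilon+O_M(\varepsilon^2),\qquad|z_\varepsilon|\le M,\tag{23}$$
where the last bound is the pointwise form of (1).

As $M$ is arbitrary, $\varepsilon^{-2}W_{\rm p}(P_\varepsilon)-\frac12\mathbb Hz_\varepsilon:z_\varepsilon\to0$ in measure. When $\mu_\varepsilon=0$, this is the only point where Lemma 8 needs symmetry of $P$.

In Lemma 9, use the competitor $\hat P_\varepsilon=\exp(\varepsilon\chi_\varepsilon\zeta)P_\varepsilon$. Then
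$$\mathcal D_\varepsilon(q_\varepsilon,\hat q_\varepsilon)\le r\|\zeta\|_1,\qquad P_\varepsilon\hat P_\varepsilon^{-1}=I-\varepsilon\chi_\varepsilon\zeta+O(\varepsilon^2).$$
Where $\chi_\varepsilon=1$, (23) gives $\hat P_\varepsilon=I+\varepsilon(z_\varepsilon+\zeta)+O_M(\varepsilon^2)$. The estimates of the load, the elastic energy and the hardening in Lemma 9 therefore hold as before, and there is no gradient term. Section 5 now applies without change. ∎
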